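\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage[skip=5pt, indent=10pt]{parskip}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\sss}{\subsubsection{}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}

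\newcommand{\id}{\mathrm{id}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Gsc}{G_{\mathrm{sc}}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Frob}{\mathrm{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Categorical traces in positive characteristic]{Categorical traces on representations of algebraic groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

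\begin{document}

\begin{abstract}
Let $\varphi$ be an endomorphism of an affine group scheme $H$ of finite type over an algebraically closed field of characteristic $p>0$. Achar--Dhillon--Riche embed the categorical trace of $\varphi$ on $\Rep(H)$ in the $\infty$-category of Ind-coherent sheaves on the twisted adjoint quotient of $H$. We determine the image of this embedding for all smooth $H$ and all $\varphi$. For $H$ reductive, possibly disconnected, we deduce a necessary and sufficient condition on the fundamental group for the embedding to be an equivalence. For $\varphi=\id$ it says that the coinvariants of $\pi_1(H^\circ)$ under each elementary abelian $p$-subgroup of $\pi_0(H)$ have no $p$-torsion. For a Frobenius endomorphism we show that the embedding is an equivalence with no assumption on $H$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%

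\subsection{Traces and twisted adjoint quotients}

\sss
Let $H$ be an affine group scheme of finite type over an algebraically closed field $k$, and let $\varphi$ be an endomorphism of $H$. Write $H_\varphi$ for the scheme $H$ with the action $g\cdot x=\varphi(g)xg^{-1}$. In characteristic $0$, the work of Ben-Zvi--Francis--Nadler~\cite{bfn} identifies the categorical trace of $\varphi$ on representations of $H$ with quasi-coherent sheaves on $H_\varphi/H$. This relies on $\BB H$ being a perfect stack, which usually fails in positive characteristic.

\sss
From now on $k$ has characteristic $p>0$. Achar--Dhillon--Riche~\cite{adr} develop categorical representation theory over such fields, starting from the monoidal $\infty$-category $\Rep(H)=\IndCoh(\BB H)$. They obtain a fully faithful functor
\[
\iota_\varphi:\Tr(\Rep(H),\varphi)\to\IndCoh(H_\varphi/H),
\]
whose image is generated by the sheaves $\OO_H\otimes V$ with $V$ a representation of $H$. They prove that $\iota_\varphi$ is an equivalence in two cases, see~\cite[Propositions~4.20 and~4.22]{adr}.
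\begin{enumerate}
\item
The map $\varphi$ is the identity, $H$ is smooth, $H^\circ$ is reductive, and both $\pi_0(H)$ and the torsion subgroup of $\pi_1(H^\circ)$ have order prime to $p$. Here the essential input is a theorem of Fargues--Scholze~\cite[Proposition~VIII.5.11]{fs}.
\item
The map $\varphi$ is a Frobenius endomorphism $\Frob$, $H$ is smooth and connected, and all simple modules for the finite group $H^\Frob$ extend to $H$. The last assumption already fails for $\mathrm{PGL}_2$ when $p$ is odd; see~\cite{bl} for a general study.
\end{enumerate}

\subsection{General groups and endomorphisms}

\sss
The purpose of this paper is to find out exactly what the image of $\iota_\varphi$ is. For $H$ smooth and $\varphi$ arbitrary, Theorem~\ref{thm:image} describes it by conditions indexed by central extensions of open subgroups of $H$.

\sss
\label{sss:intro-criterion}
For reductive groups this leads to a criterion which can be checked on the root datum. For $h\in H(k)$ set $\varphi_h(g)=h^{-1}\varphi(g)h$. Our main result, Theorem~\ref{thm:main}, says that if $H$ is smooth and $H^\circ$ is reductive, then $\iota_\varphi$ is an equivalence \emph{if and only if} the following holds:
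\begin{quote}
for each $h\in H(k)$ and each elementary abelian $p$-subgroup $E\subset\pi_0(H)$ on which $\varphi_h$ acts trivially, $\varphi_h$ fixes no element of order $p$ in the group of coinvariants $\pi_1(H^\circ)_E$.
\end{quote}
(The trivial group counts as elementary abelian.) Once phrased in terms of central extensions, this condition is sufficient for all smooth $H$.

\sss
The condition is automatic for Frobenius endomorphisms. We deduce in Theorem~\ref{thm:frobenius} that $\iota_\Frob$ is an equivalence for \emph{every} affine group scheme of finite type over a finite field. In particular $\Tr(\Rep(H),\Frob)\simeq\Rep(H^\Frob)$ for all connected $H$.

For $\varphi=\id$ the condition says that none of the groups $\pi_1(H^\circ)_E$ has $p$-torsion. It holds for every $p$ when $H=\mathrm{GL}_n\wr S_m$, and when $H^\circ$ is semisimple and simply connected, whatever $\pi_0(H)$ is. It fails for $\mathrm{O}_2$ in characteristic $2$, although there $\pi_1(H^\circ)=\Z$. Theorem~\ref{thm:identity} treats the identity for arbitrary $H$. It shows in addition that $\iota_\id$ is an equivalence exactly when $\Rep(K)$ is a smooth $\Rep(H)$-module for all subgroups $K\subset H$. This bears on the question raised in~\cite[Remark~4.14]{adr}; see also Remark~\ref{rmk:borel}.

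\sss
Two limitations should be mentioned. If $H^\circ$ is not reductive, our necessary and sufficient condition (Corollary~\ref{cor:criterion}) is representation-theoretic, and Remark~\ref{rmk:nonreductive} shows that it cannot be read off from the reductive quotient. If $H$ is not smooth, we only treat the identity and the endomorphisms some power of which has smooth image.

\sss
Several ingredients come from earlier work. When $\varphi=\id$, $H^\circ$ is reductive and $p\nmid|\pi_0(H)|$, we claim no novelty over~\cite[\S VIII.5]{fs} for either implication. The reduction to the skyscraper sheaf at the identity is also taken from there. To allow $p$ to divide $|\pi_0(H)|$ we use a theorem of Carlson~\cite{carlson}, and we make the exceptional collections of Samokhin--van der Kallen~\cite{svdk} compatible with outer automorphisms. The parallel question for Galois actions on quasi-split groups has been treated by Ananyevskiy--Samokhin~\cite{as}. The proof of necessity uses the classical notion of negligible morphisms between tilting modules, for which see e.g.~\cite{eo}.

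\subsection{Contents}

\sss
Section~\ref{sec:prelim} contains two reductions and some facts on central extensions. In Section~\ref{sec:skyscraper} we show that, for suitable groups, the skyscraper sheaf at the identity is generated by representations. The image of $\iota_\varphi$ is determined in Section~\ref{sec:image}, and the criterion of~\S\ref{sss:intro-criterion} is proved in Section~\ref{sec:criterion}. Section~\ref{sec:applications} specializes to the Frobenius and the identity.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Free sheaves}

\sss
A \emph{group} will mean an affine group scheme of finite type over $k$. We write $\rep(K)$ for the abelian category of finite-dimensional representations of a group $K$, so that $\Rep(K)=\Ind(\Db(\rep(K)))$. A stable subcategory is \emph{thick} if it is closed under direct summands, and \emph{localizing} if it is closed under colimits. Functors between sheaves are derived.

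\sss
Let $K$ act on a separated $k$-scheme $X$ of finite type. As in~\cite[\S 3.1]{adr}, $\Coh(X/K)$ is the bounded derived $\infty$-category of equivariant coherent sheaves, and $\IndCoh(X/K)$ is its Ind-completion. The latter has a t-structure compatible with filtered colimits, whose bounded below part consists of the bounded below complexes of equivariant quasi-coherent sheaves. In particular, filtered unions of sheaves are colimits in $\IndCoh(X/K)$.

Let $\pi:X/K\to\BB K$ be the projection. The sheaves $\pi^*V=\OO_X\otimes V$ with $V\in\rep(K)$ are called \emph{free}. They generate a thick subcategory $\Coh^\fr(X/K)$ and a localizing subcategory $\IndCoh^\fr(X/K)$. By compactness,
\begin{equation}
\label{eqn:compact}
\Coh(X/K)\cap\IndCoh^\fr(X/K)=\Coh^\fr(X/K).
\end{equation}

\sss
For an endomorphism $\varphi$ of $H$ and homomorphisms $J\to H\leftarrow K$, it is proved in~\cite[\S 4.5 and \S 4.3]{adr} that
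\begin{equation}
\label{eqn:adr}
\begin{aligned}
\Tr(\Rep(H),\varphi)&\simeq\IndCoh^\fr(H_\varphi/H),\\
\Rep(J)\otimes_{\Rep(H)}\Rep(K)&\simeq\IndCoh^\fr(H/(J\times K)).
\end{aligned}
\end{equation}
The functor $\iota_\varphi$ is the resulting inclusion. It is an equivalence if and only if $\Coh^\fr(H_\varphi/H)=\Coh(H_\varphi/H)$.

\subsection{Two reductions}

\sss
The first reduction allows us to replace $H$ by the image of $\varphi$.

\begin{Lem}
\label{lem:image}
Let $H'=\varphi(H)$. The natural morphism $H'_\varphi/H'\to H_\varphi/H$ is an isomorphism, and it identifies the subcategories $\Coh^\fr$ on both sides.
\end{Lem}

\begin{proof}
The inclusion $H'\to H$ and the map $\varphi:H\to H'$ induce morphisms between the two stacks. Under both of them free sheaves pull back to free sheaves. Each of the two compositions is the endomorphism induced by $\varphi$. This endomorphism is isomorphic to the identity: in the action groupoid the element $x$ is an arrow from $x$ to $\varphi(x)xx^{-1}=\varphi(x)$, and this arrow is natural in $x$.
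\end{proof}

\sss
\label{sss:carlson}
If $K$ is smooth and $E\subset\pi_0(K)$ is a subgroup, we write $K_E$ for its preimage in $K$. The morphism $q_E:X/K_E\to X/K$ is finite \'etale. Hence $q_{E*}$ is both left and right adjoint to $q_E^*$, and every $\cG$ is a direct summand of $q_E^*q_{E*}\cG$. Both functors preserve free sheaves.

Carlson's theorem~\cite[Theorem~2.1]{carlson} states that, for a finite group $\Gamma$, the trivial $k\Gamma$-module is a direct summand of a module having a finite filtration by modules induced from finite-dimensional modules for elementary abelian $p$-subgroups $E$. Thus $k$ lies in the thick subcategory generated by the modules $k[\Gamma/E]$. Take $\Gamma=\pi_0(K)$ and tensor with $\cF\in\IndCoh(X/K)$. We find that $\cF$ lies in the thick subcategory generated by the objects $q_{E*}q_E^*\cF$, for $E$ an elementary abelian $p$-subgroup.

\sss
Let $H$ be smooth. An \emph{elementary pair} is a pair $(h,E)$ where $h\in H(k)$ and $E\subset\pi_0(H)$ is an elementary abelian $p$-subgroup, possibly trivial, on which $\varphi_h$ acts trivially. For such a pair, $\varphi_h$ is an endomorphism of $H_E$, and $H_E$ stabilizes the component $hH^\circ$ of $H_\varphi$. Translating by $h$, we obtain a finite \'etale morphism
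\[
q_{h,E}:Y_{h,E}:=(H^\circ)_{\varphi_h}/H_E\to H_\varphi/H.
\]

\begin{Lem}
\label{lem:elementary}
The functors $q_{h,E}^*$ and $q_{h,E*}$ preserve $\Coh^\fr$. Every $\cF\in\Coh(H_\varphi/H)$ lies in the thick subcategory generated by the objects $q_{h,E*}q_{h,E}^*\cF$.
\end{Lem}

\begin{proof}
The first claim holds because $Y_{h,E}$ is open and closed in $H_\varphi/H_E$. Next, $H_\varphi/H$ is a finite disjoint union of stacks $hH^\circ/H_{\Gamma(h)}$, where $\Gamma(h)\subset\pi_0(H)$ is the subgroup fixed by $\varphi_h$. The second claim follows by applying~\S\ref{sss:carlson} to each of these.
\end{proof}

\subsection{Central extensions}
\label{ss:central}

In this subsection $K$ is a smooth group such that $E=\pi_0(K)$ is a $p$-group. We set $G=K^\circ$, and let $U$ be the unipotent radical of $G$. We write $\pi_1(G)$ for the algebraic fundamental group of $G/U$, i.e.~the quotient of its cocharacter lattice by its coroot lattice. This is a $\Z E$-module.

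\sss
\label{sss:divisible}
The group $k^\times$ is uniquely $p$-divisible. Hence $H^i(E,T(k))=0$ for $i>0$ whenever $E$ acts on a torus $T$. We record two consequences.
\begin{enumerate}
\item
A $G$-module which has only scalar endomorphisms and is isomorphic to its conjugates under $K$ extends to $K$.
\item
If $G$ is reductive and $(B,T)$ is a Borel pair, then the normalizer of $(B,T)$ in $K(k)$ contains a complement to $T(k)$, which is unique up to conjugation by $T(k)$. In particular $K=G\rtimes E$, with $E$ preserving $B$ and $T$.
\end{enumerate}

\sss
\label{sss:cover}
We will use an equivariant version of the usual $z$-extensions, cf.~\cite{ct}. Assume first that $G$ is reductive, and write $K=G\rtimes E$ as above. Let $\Gsc$ be the simply connected cover of the derived subgroup, with maximal torus $T_{\mathrm{sc}}$. Choose a surjection from a finitely generated free $\Z E$-module onto $X_*(T)$, and let $S\to T$ be the corresponding morphism of tori. Then $S$ acts on $\Gsc$ through $T$. We set
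\[
\wh G=\Gsc\rtimes S,\qquad \wh K=\wh G\rtimes E.
\]
Multiplication defines a surjection $\wh K\to K$ with kernel $Z=\ker(T_{\mathrm{sc}}\times S\to T)$. This kernel is a torus, it is central in $\wh G$, and we have an exact sequence
\begin{equation}
\label{eqn:presentation}
0\to X_*(Z)\to\pi_1(\wh G)=X_*(S)\to\pi_1(G)\to0.
\end{equation}
For general $G$ we define $\wh K$ by pulling back along $K\to K/U$ the extension constructed for $K/U$, and we set $\wh G=\wh K^\circ$.

\sss
Let $\sfA(K)$ be the abelian group of isomorphism classes of central extensions
\[
1\to\Gm\to\wt K\to K\to1.
\]
Given such an extension we write $\wt G=\wt K^\circ$. For connected groups the following description is classical.

\begin{Lem}
\label{lem:A-pi1}
There are isomorphisms
\[
\sfA(K)\simeq\Ext^1_{\Z E}(\pi_1(G),\Z)\simeq\Hom\bigl((\pi_1(G)_E)_{\mathrm{tors}},\Q/\Z\bigr).
\]
They are natural for homomorphisms which induce the identity on $E$ and preserve unipotent radicals. In particular, $\sfA(K)$ is finite.
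\end{Lem}

\begin{proof}
The preimage of $U$ in $\wt K$ is the product of $\Gm$ with the unipotent radical of $\wt G$. The second factor is normal in $\wt K$, and is killed by all characters. Therefore $\sfA(K)=\sfA(K/U)$, and we may assume that $G$ is reductive.

The first map sends $\wt K$ to the class of $0\to\Z\to\pi_1(\wt G)\to\pi_1(G)\to0$. It is natural and additive because $\pi_1$ is an exact functor on connected reductive groups, see~\cite{ct}. Since $X_*(S)$ is free, every class in $\Ext^1_{\Z E}(\pi_1(G),\Z)$ is a pushout of~\eqref{eqn:presentation} along an $E$-invariant character of $Z$. The corresponding pushout of $\wh K$ realizes this class, so our map is surjective. If $\wt K$ is in its kernel, then $\wt G$ has an $E$-invariant character which is the identity on $\Gm$. This character extends to $\wt K$ by~\S\ref{sss:divisible}, and so the extension splits.

The second isomorphism follows from the sequence $0\to\Z\to\Q\to\Q/\Z\to0$, since $\Q$ is an injective $\Z E$-module.
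\end{proof}

\sss
For $a\in\sfA(K)$ represented by $\wt K$, let $\rep_a(K)\subset\rep(\wt K)$ consist of the modules on which $\Gm$ acts with weight $1$. Tensor product sends $\rep_a\times\rep_b$ to $\rep_{a+b}$, duality sends $\rep_a$ to $\rep_{-a}$, and pullback along a homomorphism $f$ sends $\rep_a$ to $\rep_{f^*a}$. These operations depend on choices of isomorphisms between extensions, but only up to twisting by a character of $K$, which will never matter.

We denote by
\[
\sJ_a(K)\subset\Rep(K)
\]
the localizing subcategory generated by the $K$-modules $W^*\otimes W'$ with $W,W'\in\rep_a(K)$. It is stable under tensoring with arbitrary objects of $\Rep(K)$.

\begin{Lem}
\label{lem:dimension}
The category $\rep_a(K)$ contains a module of dimension prime to $p$ if and only if the order of $a$ is prime to $p$.
\end{Lem}

\begin{proof}
The determinant of $W\in\rep_a(K)$ splits the extension $\dim(W)\cdot a$. This proves one implication. For the other one, choose a nonzero $W\in\rep_a(K)$, for instance inside $\OO(\wt K)$. Write $\dim W=p^rm$ with $p\nmid m$. Then $\wedge^{p^r}W\in\rep_{p^ra}(K)$ has dimension congruent to $m$ modulo $p$. If the order of $a$ is prime to $p$, some tensor power of this module lies in $\rep_a(K)$.
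\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The skyscraper sheaf at the identity}
\label{sec:skyscraper}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Resolvable groups}

\sss
Let a smooth group $K$ act by automorphisms on a smooth group $N$. We say that $N$ is \emph{$K$-resolvable} if the skyscraper sheaf $\delta_e$ at the identity belongs to $\Coh^\fr(N/K)$. The interest of this notion comes from the following version of the usual argument with the diagonal.

\begin{Lem}
\label{lem:diagonal}
Assume that $N$ is $K$-resolvable. Let $L\to K$ be a homomorphism, and let $L$ act on the scheme $N$. Assume that the map $N\times N\to N$ given by $(x,y)\mapsto x^{-1}y$ intertwines the diagonal action of $L$ with the action of $K$. Then $\Coh^\fr(N/L)=\Coh(N/L)$.
\end{Lem}

\begin{proof}
The structure sheaf $\OO_\Delta$ of the diagonal is a flat pullback of $\delta_e$, so it lies in $\Coh^\fr((N\times N)/L)$. Let $\cF$ be an equivariant coherent sheaf on $N$. The functor $\cK\mapsto p_{2*}(p_1^*\cF\otimes\cK)$ sends $\OO_\Delta$ to $\cF$. It sends a free sheaf $\OO\otimes V$ to $\OO_N\otimes\Gamma(N,\cF)\otimes V$, which is a filtered union of free sheaves. Hence $\cF\in\IndCoh^\fr(N/L)$, and we conclude by~\eqref{eqn:compact}.
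\end{proof}

\sss
Resolvability is clearly inherited by the restriction of the action along any homomorphism $K'\to K$. It has the following further permanence properties.

\begin{Lem}
\label{lem:permanence}
The group $N$ is $K$-resolvable in each of the following cases.
\begin{enumerate}
\item
\label{it:sub}
There is a $K$-stable, $K$-resolvable smooth subgroup $N'\subset N$ with $\OO_{N'}\in\Coh^\fr(N/K)$.
\item
\label{it:ext}
There is a $K$-stable smooth normal subgroup $N'$ such that $N'$ and the quotient group $N/N'$ are $K$-resolvable.
\item
\label{it:quot}
We have $K=K'/D$ with $D$ diagonalizable, and $N$ is $K'$-resolvable.
\item
\label{it:ind}
There is a smooth subgroup $Q\subset K$ such that $N$ is $Q$-resolvable and $k$ is a direct summand of $R\Gamma(K/Q,\OO)$ in $\Rep(K)$.
\end{enumerate}
\end{Lem}

\begin{proof}
In case~\eqref{it:sub}, pushforward from $N'$ to $N$ preserves $\Coh^\fr$. Case~\eqref{it:ext} follows, since $\OO_{N'}$ is the pullback of the skyscraper sheaf of $N/N'$. In case~\eqref{it:quot} we apply the exact functor of $D$-invariants, which preserves $\delta_e$ and free sheaves. In case~\eqref{it:ind}, pushforward along $N/Q\to N/K$ sends free sheaves into $\IndCoh^\fr(N/K)$, by flat base change. It sends $\delta_e$ to $\delta_e\otimes R\Gamma(K/Q,\OO)$, and we conclude by~\eqref{eqn:compact}.
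\end{proof}

\sss
Here are the first examples. The use of additive functions in the proof follows McNinch~\cite{mcninch}.

\begin{Lem}
\label{lem:examples}
The group $N$ is $K$-resolvable if it is a torus whose character lattice has a basis permuted by $K$, or if $N^\circ$ is unipotent.
\end{Lem}

\begin{proof}
In the first case let $(\chi_i)$ be such a basis. The Koszul complex of the functions $\chi_i-1$ resolves $\delta_e$ by free sheaves.

In the second case we use induction on $\dim N$. As $\OO_{N^\circ}$ is a direct summand of $\OO_N$, we may assume that $N$ is connected and nontrivial. The homomorphisms from $N$ to the additive group then form a nonzero $K$-submodule of $\OO(N)$. Among its simple submodules, choose one, say $M$, whose order of vanishing at $e$ is minimal.

We claim that the differential $M\to\mathrm{Lie}(N)^*$ is injective. If not, it is zero. Then all elements of $M$ have zero differential everywhere, and hence are $p$-th powers. Their $p$-th roots form a simple submodule with a smaller order of vanishing, which is a contradiction.

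It follows that the equivariant homomorphism $N\to M^*$ is smooth and surjective. Its kernel is resolvable by induction, and $M^*$ is resolvable by the Koszul complex. We conclude by Lemma~\ref{lem:permanence}\eqref{it:ext}.
\end{proof}

\subsection{Simply connected groups}

In this subsection $G$ is semisimple and simply connected, and $E$ is a finite $p$-group acting on $G$ and preserving a Borel pair $(B,T)$. We set $K=G\rtimes E$, $Q=B\rtimes E$ and $X=G/B=K/Q$. We write $\sfW$ for the Weyl group, and $\sD=\Coh(X)$.

\sss
For $v\in\sfW$, let $e_v$ be the Steinberg weight and $P(-e_v)$ the dual Joseph module, as in~\cite{svdk}. Let $\cA_v$ be the vector bundle on $X$ associated with the $B$-module $P(-e_v)^*$. For $I\subset\sfW$, let $\sD_I\subset\sD$ be the thick subcategory generated by the $\cA_v$ with $v\in I$. The only deep fact we need about these bundles is the following theorem of Samokhin--van der Kallen; see~\cite[Theorem~1.5]{svdk}, and~\cite[\S 1.2]{svdk} for the construction of the objects.

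\begin{Thm}
\label{thm:svdk}
Let $\prec$ be any total order on $\sfW$ which refines the Bruhat order. There is a full exceptional collection $(\cX_v)_{v\in\sfW}$ in $\sD$, with $\RHom(\cX_v,\cX_w)=0$ for $v\prec w$, and there are morphisms $\cA_v\to\cX_v$ with cone in $\sD_{\{w\,:\,w\prec v\}}$.
\end{Thm}

The definition of $\cA_v$ only involves the triple $(G,B,T)$, so $\sigma\in E$ carries $\cA_v$ to $\cA_{\sigma(v)}$. The module $P(-e_v)$ has a simple socle, whose weight occurs with multiplicity one. It therefore has only scalar endomorphisms. By~\S\ref{sss:divisible}, $\cA_v$ admits a $K_{E_v}$-equivariant structure, where $E_v$ is the stabilizer of $v$.

\sss
In general no total order on $\sfW$ is stable under $E$. We compensate for this by an orthogonality property; compare the orthogonality results of~\cite{as}. Number the $E$-orbits $\omega_1,\dots,\omega_r$ in $\sfW$ so that the length of their elements is nondecreasing, and set $I_j=\omega_1\cup\dots\cup\omega_j$.

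\begin{Lem}
\label{lem:orthogonal}
The images of the objects $\cA_v$, $v\in\omega_j$, in $\sD/\sD_{I_{j-1}}$ are exceptional and pairwise orthogonal.
\end{Lem}

\begin{proof}
For $S\subset\omega_j$ and $v,w\in\omega_j\smallsetminus S$, let $R_S(v,w)$ be the complex of morphisms from $\cA_v$ to $\cA_w$ in $\sD/\sD_{I_{j-1}\cup S}$. There is a total order refining the Bruhat order for which $I_{j-1}\cup S$ is the set of predecessors of $v$. Hence $R_S(v,v)=k$ by Theorem~\ref{thm:svdk}. Since we can take the further quotient by any one of these exceptional objects, for $u\in\omega_j\smallsetminus S$ distinct from $v$ and $w$ we have a fiber sequence
\begin{equation}
\label{eqn:mutation}
R_S(u,w)\otimes R_S(v,u)\to R_S(v,w)\to R_{S\cup\{u\}}(v,w).
\end{equation}

Let $\Gamma_S$ be the oriented graph on $\omega_j\smallsetminus S$ with an arrow $v\to w$ whenever $v\neq w$ and $R_S(v,w)\neq0$. We claim that no $\Gamma_S$ contains an oriented cycle. Otherwise, choose $S$ and a cycle $v_1\to\dots\to v_m\to v_1$ in $\Gamma_S$ with $m\geq2$ as small as possible. Consider~\eqref{eqn:mutation} for $(v,u,w)=(v_{m-1},v_m,v_1)$. Its first term is nonzero.

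If $m=2$ this is absurd, since the second arrow is the identity of $k$. If $m\geq3$, the middle term vanishes by minimality, so $\Gamma_{S\cup\{v_m\}}$ has an arrow $v_{m-1}\to v_1$. For $i\leq m-2$ we have $R_S(v_i,v_m)=0$, again by minimality, so by~\eqref{eqn:mutation} the arrow $v_i\to v_{i+1}$ persists in $\Gamma_{S\cup\{v_m\}}$. This gives a shorter cycle, which proves the claim.

The group $E$ acts transitively on the vertices of $\Gamma_\varnothing$. If this graph had an arrow, every vertex would be the source of one, and there would be an oriented cycle. So it has no arrow.
\end{proof}

\sss
We can now resolve the diagonal of $X$ equivariantly.

\begin{Prop}
\label{prop:diagonal-flag}
The sheaf $\OO_\Delta$ lies in the thick subcategory of $\Coh((X\times X)/K)$ generated by the objects $q_{E'*}(\cG\boxtimes\cG')$ with $E'\subset E$ and $\cG,\cG'\in\Coh(X/K_{E'})$.
\end{Prop}

\begin{proof}
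We construct morphisms $\OO_\Delta=\cK_0\to\cK_1\to\dots\to\cK_r$ in $\Coh((X\times X)/K)$ whose fibers have the stated form. Setting $\Phi_j(\cF)=p_{2*}(p_1^*\cF\otimes\cK_j)$, we require that for each $\cF\in\sD$ the object $\Phi_j(\cF)$ be right orthogonal to $\sD_{I_j}$, and that the cone of $\cF\to\Phi_j(\cF)$ lie in $\sD_{I_j}$. This suffices. Indeed $\sD_{I_r}=\sD$, so $\Phi_r=0$, and evaluating on skyscraper sheaves we find that $\cK_r=0$.

Suppose that $\cK_{j-1}$ has been constructed. By Lemma~\ref{lem:orthogonal}, the objects $\cA'_w=\Phi_{j-1}(\cA_w)$ for $w\in\omega_j$ are exceptional and pairwise orthogonal. Fix $v\in\omega_j$. The objects $\cA'_v$ and $\cG=p_{1*}(\cK_{j-1}\otimes p_2^*(\cA'_v)^\vee)$ are $K_{E_v}$-equivariant, and adjunction gives an equivariant morphism $\cG\boxtimes\cA'_v\to\cK_{j-1}$. Let $\cK_j$ be the cone of the resulting morphism
\[
q_{E_v*}(\cG\boxtimes\cA'_v)\to\cK_{j-1}.
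\]
For $\cF\in\sD$ we have $R\Gamma(X,\cF\otimes\cG)=\RHom(\cA'_v,\Phi_{j-1}(\cF))$. After forgetting equivariance, $q_{E_v*}$ is the sum of the translates under $E/E_v$. Therefore $\Phi_j(\cF)$ is the cone of the evaluation map
\[
\bigoplus_{w\in\omega_j}\RHom(\cA'_w,\Phi_{j-1}(\cF))\otimes\cA'_w\to\Phi_{j-1}(\cF).
\]
This cone has the two required properties.
\end{proof}

\begin{Cor}
\label{cor:simply-connected}
The group $G$ is $K$-resolvable for the conjugation action.
\end{Cor}

\begin{proof}
Let $Q$ act on $G$ by conjugation. The projection $G\to X$ is $Q$-equivariant, and so defines a flat morphism of stacks $G/Q\to X/Q=(X\times X)/K$. The pullback of $\OO_\Delta$ is $\OO_B$. The composition with either projection to $X/K=\BB Q$ is isomorphic to $\pi$, and the same holds with $E$ replaced by a subgroup. Hence the generators in Proposition~\ref{prop:diagonal-flag} pull back into $\Coh^\fr(G/Q)$, and this subcategory contains $\OO_B$.

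The fundamental weights form a basis of $X^*(T)$ permuted by $E$. So $B$ is $Q$-resolvable, by Lemma~\ref{lem:examples} and Lemma~\ref{lem:permanence}\eqref{it:ext}. Then $G$ is $Q$-resolvable by Lemma~\ref{lem:permanence}\eqref{it:sub}. Since $R\Gamma(X,\OO_X)=k$, we conclude by Lemma~\ref{lem:permanence}\eqref{it:ind}.
\end{proof}

\sss
We now return to a general group $K$ as in~\S\ref{ss:central}. As $Z$ is central in $\wh G$, the conjugation action of $\wh K$ on $\wh G$ factors through $K$.

\begin{Cor}
\label{cor:cover}
The group $\wh G$ of~\S\ref{sss:cover} is $K$-resolvable.
\end{Cor}

\begin{proof}
This group has a $K$-stable normal series with subquotients $U$, $\Gsc$ and $S$. The first and last are resolvable by Lemma~\ref{lem:examples}. The action on $\Gsc$ factors through $G_{\mathrm{ad}}\rtimes E$, where $G_{\mathrm{ad}}$ is the adjoint group of $\Gsc$. So $\Gsc$ is resolvable by Corollary~\ref{cor:simply-connected} and Lemma~\ref{lem:permanence}\eqref{it:quot}. We conclude by Lemma~\ref{lem:permanence}\eqref{it:ext}.
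\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Description of the trace}
\label{sec:image}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Vector bundles attached to central extensions}
\label{ss:bundles}

Let $K$, $G$, $E$ be as in~\S\ref{ss:central}, and let $\varphi$ be an endomorphism of $K$ which induces the identity on $E$. We set $Y=G_\varphi/K$, with projection $\pi:Y\to\BB K$.

\sss
\label{sss:L}
Let $\wt K$ be an extension of $K$ by a torus $Z$ which is central in $\wt G=\wt K^\circ$. Denoting the projection to $K$ by a bar, set
\[
L(\wt K)=\{(x,y)\in\wt K\times\wt K\mid\bar x=\varphi(\bar y)\}/\Delta Z.
\]
Here the diagonal $\Delta Z$ is normal because $x$ and $y$ have the same image in $E$. The maps $z\mapsto(z,1)$ and $(x,y)\mapsto\bar y$ exhibit $L(\wt K)$ as an extension of $K$ by $Z$. This group acts on $\wt G$ by $(x,y)\cdot g=xgy^{-1}$. As $Z$ acts by translations, we have
\[
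\wt G/L(\wt K)=Y.
\]

\sss
Suppose that $\wt K$ is a central extension by $\Gm$, of class $a\in\sfA(K)$. Then $L(\wt K)$ is a central extension of class $\varphi^*a-a$. Hence each $V\in\rep_{\varphi^*a-a}(K)$ defines an equivariant sheaf $\OO_{\wt G}\otimes V$, that is, a vector bundle
\[
\cV_a(V)\in\Coh(Y).
\]
It satisfies $\cV_a(V)^\vee\otimes\cV_a(V)\simeq\pi^*\End_k(V)$. For the trivial extension we recover the free sheaves.

\begin{Lem}
\label{lem:bundles}
Let $a\in\sfA(K)$ and $V\in\rep_{\varphi^*a-a}(K)$.
\begin{enumerate}
\item
\label{it:taut}
For $M\in\rep(K)$ we have $\pi^*M\simeq\pi^*\varphi^*M$.
\item
\label{it:free}
For $W,W'\in\rep_a(K)$, the sheaf $\cV_a(V)\otimes\pi^*(W^*\otimes W')$ is free.
\item
\label{it:push}
We have $\pi_*\cV_a(V)\in\sJ_a(K)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For a $\wt K$-module $M$, the automorphism $(g,m)\mapsto(g,gm)$ of $\wt G\times M$ transforms the action of $(x,y)$ on $M$ through $y$ into its action through $x$. For the trivial extension this proves~\eqref{it:taut}. For $M=W^*$ it identifies the sheaf in~\eqref{it:free} with $\OO_{\wt G}\otimes V\otimes\varphi^*W^*\otimes W'$. This sheaf is free, since $V\otimes\varphi^*W^*\otimes W'$ is a $K$-module.

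For~\eqref{it:push}, let $\OO(\wt K)_1$ be the space of functions with $f(zg)=zf(g)$ for $z\in\Gm$, and define $\OO(\wt G)_1$ likewise. Then $\pi_*\cV_a(V)=\OO(\wt G)_1\otimes V$, which is a direct summand of $\OO(\wt K)_1\otimes V$. As a module for $\wt K\times\wt K$, the space $\OO(\wt K)_1$ is a union of finite-dimensional submodules. Their composition factors have the form $W^*\boxtimes W'$ with $W,W'\in\rep_a(K)$. Finally, $(V\otimes\varphi^*W^*)\otimes W'$ lies in $\sJ_a(K)$ because $V\otimes\varphi^*W^*\in\rep_{-a}(K)$.
\end{proof}

\subsection{Generators and the image of the trace}

In this subsection $H$ is any smooth group and $\varphi$ is any endomorphism of $H$.

\sss
For each elementary pair $(h,E)$, the constructions of~\S\ref{ss:bundles} apply to $H_E$ and $\varphi_h$. By a \emph{datum} we will mean a quadruple $(h,E,a,V)$, where $(h,E)$ is an elementary pair, $a\in\sfA(H_E)$, and $V\in\rep_{\varphi_h^*a-a}(H_E)$. A datum determines a vector bundle $\cV_a(V)$ on $Y_{h,E}$.

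\begin{Prop}
\label{prop:generators}
The vector bundles $q_{h,E*}\cV_a(V)$, for all data $(h,E,a,V)$, generate $\Coh(H_\varphi/H)$ as a thick subcategory. So do their duals.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:elementary} it suffices to fix an elementary pair $(h,E)$, and to show that $\Coh(Y_{h,E})$ is generated by the pushforwards of the bundles $\cV_a(V)$ on the stacks $Y_{h,E'}$ with $E'\subset E$.

Let $K=H_E$ and let $\wh K$ be as in~\S\ref{sss:cover}. Form $L=L(\wh K)$ using $\varphi_h$, so that $Y_{h,E}=\wh G/L$. The map $(g_1,g_2)\mapsto g_1^{-1}g_2$ intertwines the diagonal action of $L$ with the conjugation action of $K$ on $\wh G$. By Corollary~\ref{cor:cover} and Lemma~\ref{lem:diagonal}, $\Coh(Y_{h,E})$ is therefore generated by the sheaves $\OO_{\wh G}\otimes M$ with $M\in\rep(L)$.

Decompose $M$ into weight spaces $M_\chi$ for the normal torus $Z$. Then $M$ is a direct sum of modules induced from $L_{E'}$-modules $M_\chi$, where $E'$ is the stabilizer of $\chi$. Let $\wt K$ be the pushout of $\wh K_{E'}$ along $\chi$, and let $a\in\sfA(H_{E'})$ be its class. The group $L(\wt K)$ is the pushout of $L_{E'}$ along $\chi$, so $M_\chi\in\rep_{\varphi_h^*a-a}(H_{E'})$. The morphism $\wh G\to\wt G$ identifies the sheaf $\OO_{\wh G}\otimes M_\chi$ on $Y_{h,E'}$ with $\cV_a(M_\chi)$. This proves the first claim.

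The second claim follows, since $H$ is smooth and so duality is an anti-equivalence of $\Coh(H_\varphi/H)$.
\end{proof}

\sss
We are now able to compute the trace.

\begin{Thm}
\label{thm:image}
Let $H$ be a smooth group and $\varphi$ an endomorphism of $H$. The functor $\iota_\varphi$ identifies $\Tr(\Rep(H),\varphi)$ with the full subcategory of objects $\cF\in\IndCoh(H_\varphi/H)$ such that
\begin{equation}
\label{eqn:support}
\pi_*\bigl(q_{h,E}^*\cF\otimes\cV_a(V)\bigr)\in\sJ_a(H_E)\qquad\text{for every datum }(h,E,a,V).
\end{equation}
\end{Thm}

\begin{proof}
Condition~\eqref{eqn:support} defines a localizing subcategory. It contains the free sheaves by Lemma~\ref{lem:bundles}\eqref{it:push}, because $\pi^*M\otimes\cV_a(V)=\cV_a(M\otimes V)$. It therefore contains the image of $\iota_\varphi$.

Conversely, let $\cF$ satisfy~\eqref{eqn:support}. There is a fiber sequence $\cF'\to\cF\to\cF''$ with $\cF'$ in $\IndCoh^\fr(H_\varphi/H)$ and $\cF''$ right orthogonal to this subcategory. Then $\cF''$ also satisfies~\eqref{eqn:support}, and we must show that it is zero. Fix a datum, write $q=q_{h,E}$ and $\cV=\cV_a(V)$, and set $N=\pi_*(q^*\cF''\otimes\cV)$. For $W,W'\in\rep_a(H_E)$ we have
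\[
\RHom(W^*\otimes W',N)\simeq\RHom\bigl(q_*(\cV^\vee\otimes\pi^*(W^*\otimes W')),\cF''\bigr).
\]
The sheaf $\cV^\vee\otimes\pi^*(W^*\otimes W')$ is free, since its dual is free by Lemma~\ref{lem:bundles}\eqref{it:free}. So the right-hand side vanishes by Lemma~\ref{lem:elementary}. Thus $N$ both lies in $\sJ_a(H_E)$ and is right orthogonal to it, whence $N=0$. In particular $\RHom(q_*\cV^\vee,\cF'')=0$. As this holds for every datum, Proposition~\ref{prop:generators} gives $\cF''=0$.
\end{proof}

\sss
In the next statement $\OO(hH^\circ)$ is viewed as an $H_E$-module through the action on $H_\varphi$. It is the pushforward of the structure sheaf of $Y_{h,E}$ to $\BB H_E$.

\begin{Cor}
\label{cor:criterion}
The functor $\iota_\varphi$ is an equivalence if and only if $\OO(hH^\circ)\otimes\End_k(V)\in\sJ_a(H_E)$ for every datum $(h,E,a,V)$.
\end{Cor}

\begin{proof}
With the notation of the previous proof, the module in question is $\pi_*(\cV^\vee\otimes\cV)$. If $\iota_\varphi$ is an equivalence, we apply~\eqref{eqn:support} to $\cF=q_*\cV^\vee$ and use that $\cV^\vee$ is a direct summand of $q^*\cF$.

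Conversely, assume the condition. By Lemma~\ref{lem:bundles}\eqref{it:free}, the functor $\cV\otimes\pi^*(-)$ sends $\sJ_a(H_E)$ into $\IndCoh^\fr(Y_{h,E})$. This subcategory therefore contains $\cV\otimes\cV^\vee\otimes\cV\otimes\pi^*\pi_*\OO$. Now $\cV$ is a direct summand of $\cV\otimes\cV^\vee\otimes\cV$, and $\OO$ is a direct summand of $\pi^*\pi_*\OO$. So $\cV\in\Coh^\fr(Y_{h,E})$. We conclude by Lemma~\ref{lem:elementary} and Proposition~\ref{prop:generators}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The condition on fundamental groups}
\label{sec:criterion}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statement and proof of sufficiency}

\sss
For a smooth group $H$ with an endomorphism $\varphi$, consider the following condition:
\begin{equation}
\tag{$*$}\label{eqn:star}
\text{for each elementary pair $(h,E)$, $\varphi_h^*$ fixes no element of order $p$ in $\sfA(H_E)$.}
\end{equation}
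It says that $\varphi_h^*-1$ is bijective on the $p$-primary part of the finite group $\sfA(H_E)$. Suppose that $\varphi$ preserves the unipotent radical of $H^\circ$, which is automatic if $H^\circ$ is reductive or $\varphi$ is surjective. Then, by Lemma~\ref{lem:A-pi1}, it is equivalent to require that $\varphi_h$ fix no element of order $p$ in $\pi_1(H^\circ)_E$.

\begin{Thm}
\label{thm:main}
Let $H$ be a smooth group and $\varphi$ an endomorphism of $H$. If~\eqref{eqn:star} holds, then
\[
\iota_\varphi:\Tr(\Rep(H),\varphi)\to\IndCoh(H_\varphi/H)
\]
is an equivalence. If $H^\circ$ is reductive, the converse is also true.
\end{Thm}

\sss
We begin with the first assertion.

\begin{proof}[Proof of sufficiency]
We check the condition of Corollary~\ref{cor:criterion} for a datum $(h,E,a,V)$. Set $b=\varphi_h^*a-a$. Write $a=a'+a''$, where $a'$ has $p$-power order and $a''$ has order prime to $p$. The element $\varphi_h^*a'-a'$ is a multiple of $b$. By~\eqref{eqn:star}, the inverse of $\varphi_h^*-1$ on the $p$-primary part of $\sfA(H_E)$ exists, and it is a polynomial in $\varphi_h^*$. As $\sfA(H_E)$ is finite, we can thus write $a'=\sum_{j=1}^n(\varphi_h^*)^{i_j}b$ with $n\geq1$ and $i_j\geq0$. Set
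\[
W'=\bigotimes_{j=1}^n(\varphi_h^*)^{i_j}V\in\rep_{a'}(H_E).
\]
By Lemma~\ref{lem:dimension} there is $W''\in\rep_{a''}(H_E)$ of dimension prime to $p$. Then $W'\otimes W''\in\rep_a(H_E)$, and $\End_k(W')$ is a direct summand of $\End_k(W'\otimes W'')$. Hence $\sJ_a(H_E)$ contains
\[
\OO(hH^\circ)\otimes\End_k(W')\simeq\OO(hH^\circ)\otimes\End_k(V)^{\otimes n},
\]
where the isomorphism comes from Lemma~\ref{lem:bundles}\eqref{it:taut}. Finally, $\End_k(V)$ is a direct summand of $\End_k(V)^{\otimes n}$, because $V$ is a direct summand of $V\otimes V^*\otimes V$.
\end{proof}

\sss
The second assertion of Theorem~\ref{thm:main} follows from Corollary~\ref{cor:criterion} with $V=k$, together with the next proposition applied to $H_E$ and $\varphi_h$.

\begin{Prop}
\label{prop:obstruction}
Let $K$ be a smooth group such that $G=K^\circ$ is reductive and $E=\pi_0(K)$ is an elementary abelian $p$-group. Let $\varphi$ be an endomorphism of $K$ which induces the identity on $E$. If $a\in\sfA(K)$ has order $p$ and $\varphi^*a=a$, then $\OO(G_\varphi)\notin\sJ_a(K)$.
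\end{Prop}

The proof occupies the rest of this section.

\subsection{Reduction to central isogenies}

\sss
\label{sss:subgroup}
Let $K'\subset K$ be a smooth $\varphi$-stable subgroup, with reductive identity component $G'$ and with $\pi_0(K')=E$. Assume that the restriction $a'$ of $a$ to $K'$ is nonzero. Then it suffices to prove Proposition~\ref{prop:obstruction} for $K'$. Indeed, restriction sends $\sJ_a(K)$ into $\sJ_{a'}(K')$. Moreover $\OO(G'_\varphi)$, being an algebra over $\OO(G_\varphi)$, is a direct summand of $\OO(G_\varphi)\otimes\OO(G'_\varphi)$.

This applies to $K'=\varphi^n(K)$, since $a=(\varphi^n)^*a$ is a pullback of $a'$. Taking $n$ large, we may assume that $\varphi$ is surjective.

\sss
Composing $\varphi$ with conjugation by an element of $G(k)$ changes neither its action on $\sfA(K)$ nor the isomorphism class of $\OO(G_\varphi)$. We may thus assume that $\varphi$ preserves a Borel pair $(B,T)$. Write $K=G\rtimes E$ as in~\S\ref{sss:divisible}. As the complement $E$ is unique up to conjugation by $T(k)$, we may also assume that $\varphi$ fixes $E$ pointwise.

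\sss
The isogeny $\varphi$ permutes the almost simple factors of $G$. Choose $n\geq1$ such that $\varphi^n$ stabilizes each of them. By a theorem of Steinberg (see~\cite[Theorem~21.5]{mt}), on each factor $\varphi^n$ is either an automorphism or has a power which is a Frobenius endomorphism. Let $G'$ be generated by the radical of $G$ and the factors of the first kind. This subgroup is stable under $\varphi$ and $E$. On it $\varphi$ induces isomorphisms between root subgroups, and hence is a central isogeny.

We claim that $a$ has nonzero restriction to $G'\rtimes E$. There is an exact sequence of $\Z E$-modules
\[
0\to\pi_1(G')\to\pi_1(G)\to\pi_1(G/G')\to0.
\]
If the restriction vanished, then by Lemma~\ref{lem:A-pi1} the class $a$ would come from the $p$-primary part of $\Ext^1_{\Z E}(\pi_1(G/G'),\Z)$. Now $G/G'$ is semisimple, and some power of $\varphi$ acts on the coroot lattice of each of its factors by a positive power of $p$. So $\varphi$ is nilpotent on the $p$-primary part of the finite group $\pi_1(G/G')$. Then $a$ would be killed by a power of $\varphi^*$, which is absurd.

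By~\S\ref{sss:subgroup}, we may and will assume from now on that $K=G\rtimes E$, that $\varphi$ fixes $E$ pointwise, and that $\varphi$ restricts to a central isogeny of $G$ preserving $B$ and $T$.

\subsection{Tilting modules and the proof of necessity}

\sss
We use the standard properties of good filtrations and tilting modules, for which see~\cite[Chap.~II.4, II.A and~II.E]{jantzen}. The indecomposable tilting module of highest weight $\lambda$ is denoted $\sfT(\lambda)$. Tensor products preserve modules with a good filtration, and preserve tilting modules. So does $\varphi^*$, since $\varphi$ is a central isogeny. A finite-dimensional $K$-module will be called \emph{good}, resp.~\emph{tilting}, if its restriction to $G$ has a good filtration, resp.~is tilting.

The following lemma holds for any smooth group with reductive identity component.

\begin{Lem}
\label{lem:tilting}
The $\infty$-category $\Db(\rep(K))$ is the Verdier quotient of the $\infty$-category of bounded complexes of tilting $K$-modules by the acyclic ones. Every good $K$-module $M$ is a quotient of a tilting $K$-module by a good submodule, and any such presentation extends to a finite left resolution of $M$ by tilting $K$-modules.
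\end{Lem}

\begin{proof}
The functor $\ind_G^K$ is adjoint to restriction on both sides. As a $G$-module, $\ind_G^K(N)$ is the direct sum of the conjugates of $N$.

Any $M\in\rep(K)$ embeds, as a $G$-module, in a finite-dimensional module $N$ with a good filtration. It then embeds in the good $K$-module $\ind_G^K(N)$. If $M$ is good, there is a surjection of $G$-modules $N\to M$ with $N$ tilting, whose kernel has a good filtration. The kernel of the induced surjection $\ind_G^K(N)\to M$ is an extension of a sum of conjugates of $N$ by the former kernel, so it is good.

Now iterate these two constructions. For $i$ large, the groups $\Ext^i_G$ from any Weyl module to $M$, and from $M$ to any dual Weyl module, vanish. By dimension shifting, the first construction reaches a good cokernel after finitely many steps, and the second one reaches a tilting kernel. So we have finite right resolutions by good modules, and finite left resolutions of good modules by tilting modules, with good syzygies.

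It follows in the usual way that each bounded complex maps quasi-isomorphically to a bounded complex of good modules, and that each complex of the latter kind receives a quasi-isomorphism from a bounded complex of tilting modules. This gives the first claim.
\end{proof}

\sss
For a tilting $K$-module $N$, set
\[
\Psi(N)=N^G\big/\{v\in N^G\mid\xi(v)=0\text{ for all }\xi\in(N^*)^G\}\in\rep(E).
\]
The underlying vector space is an additive functor of the $G$-module $N$. A bounded acyclic complex of tilting modules is contractible over $G$, so $\Psi$ sends it to an acyclic complex. By Lemma~\ref{lem:tilting} and Ind-completion, $\Psi$ extends to a continuous functor $\Psi:\Rep(K)\to\Rep(E)$.

Let $\zeta\in H^\bullet(E,k)$ be the product of the Bocksteins of the nonzero elements of $H^1(E,\mathbb{F}_p)$; if $E$ is trivial then $\zeta=1$. This class restricts to zero on each proper subgroup. It is not nilpotent, because $E$ is elementary abelian. For $M\in\Rep(K)$ we set
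\[
\sfh(M)=\Bigl(\bigoplus_{n\in\Z}\Hom_{\Rep(E)}(k,\Psi(M)[n])\Bigr)[\zeta^{-1}].
\]
The functor $\sfh$ is cohomological and commutes with filtered colimits, and $\sfh(k)\neq0$. We will show that it kills $\sJ_a(K)$ but not $\OO(G_\varphi)$.

\begin{Lem}
\label{lem:vanishing}
The functor $\sfh$ vanishes on $\sJ_a(K)$.
\end{Lem}

\begin{proof}
We must show that $\sfh(W^*\otimes W')=0$ for $W,W'\in\rep_a(K)$. Let $\wt K$ represent $a$. Applying Lemma~\ref{lem:tilting} to $\wt K$ and taking the summands of weight $1$, we may assume that $W$ and $W'$ are tilting. Then $\Psi(W^*\otimes W')$ is the quotient of $\Hom_{\wt G}(W,W')$ by the maps $f$ such that $\tr(gf)=0$ for all $g\in\Hom_{\wt G}(W',W)$.

An endomorphism of an indecomposable module is the sum of a scalar and a nilpotent map. So the analogous quotient of $\Hom_{\wt G}(\sfT(\lambda),\sfT(\mu))$ vanishes unless $\lambda=\mu$ and $p\nmid\dim\sfT(\lambda)$. It follows that
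\[
\Psi(W^*\otimes W')=\bigoplus_\lambda\Psi_\lambda,
\]
where $\Psi_\lambda$ is spanned by the classes of the maps which factor through $\sfT(\lambda)$. Here $\lambda$ runs over the dominant weights of $\wt G$ which restrict to $1$ on $\Gm$ and satisfy $p\nmid\dim\sfT(\lambda)$.

The group $E$ permutes the summands according to its action on these weights. We claim that it fixes none of them. Suppose that $\lambda$ is fixed. Then the $p$-group $E$ permutes the isomorphism classes of composition factors of $\sfT(\lambda)$, preserving dimensions and multiplicities. Since $p\nmid\dim\sfT(\lambda)$, some composition factor is fixed and has dimension prime to $p$. It extends to $\wt K$ by~\S\ref{sss:divisible}, which contradicts Lemma~\ref{lem:dimension}.

Hence $\Psi(W^*\otimes W')$ is a direct sum of modules induced from proper subgroups of $E$, and is zero if $E$ is trivial. Its cohomology is thus killed by $\zeta$.
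\end{proof}

\sss
To see that $\sfh(\OO(G_\varphi))\neq0$ we will use a linear form on twisted class functions.

\begin{Lem}
\label{lem:tau}
There is an $E$-invariant linear form $\tau$ on $\OO(G_\varphi)^G$ with $\tau(1)=1$ and with the following property. For any tilting $G$-module $N$ and any morphism of $G$-modules $u:N\to\OO(G_\varphi)$, the form $\tau\circ u$ on $N^G$ is the restriction of a $G$-invariant linear form on $N$.
\end{Lem}

\begin{proof}
For a $G$-module $(M,\rho)$, let $G$ act on $\End_k(M)$ by $g\cdot\theta=\rho(g)\theta\rho(\varphi(g))^{-1}$. We have a morphism of $G$-modules
\[
c_M:\End_k(M)\to\OO(G_\varphi),\qquad c_M(\theta)(x)=\tr(\theta\rho(x)).
\]

We first show that any $u$ as in the statement factors through $c_M$ for some tilting $G$-module $M$. By~\cite[\S II.4.20 and \S II.A.15]{jantzen}, the image of $u$ lies in a finite-dimensional $(G\times G)$-submodule $C\subset\OO(G)$ with a good filtration. Choose a surjection $\bigoplus_iM_i^*\boxtimes M_i'\to C$ of $(G\times G)$-modules, with all $M_i$ and $M_i'$ tilting, whose kernel has a good filtration. This kernel still has a good filtration after restriction along $(\varphi,\id):G\to G\times G$. Hence $u$ lifts to the direct sum. By Frobenius reciprocity, each map $M_i^*\boxtimes M_i'\to\OO(G)$ has the form $\xi\otimes v\mapsto(x\mapsto\xi(x\alpha_i(v)))$ with $\alpha_i\in\Hom_G(M_i',M_i)$. So it factors through $c_{M_i}$, and we can take $M=\bigoplus_iM_i$.

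Taking $N=k$, we see that $\OO(G_\varphi)^G$ is the sum of the subspaces
\[
S_\lambda=c_{\sfT(\lambda)}\bigl(\End_k(\sfT(\lambda))^G\bigr).
\]
These are permuted by $E$, and $S_0=k\cdot1$. We claim that the sum is direct.

Let $\theta\in\End_k(\sfT(\lambda))^G$, so that $\rho(g)\theta=\theta\rho(\varphi(g))$. Since $\varphi$ is surjective, the kernels and images of the powers of $\theta$ are submodules. By Fitting's lemma, $\theta$ is nilpotent or bijective. If $\theta$ is nilpotent then so is each $\theta\rho(x)$, because it maps $\im(\theta^i)$ into $\im(\theta^{i+1})$; in this case $c_{\sfT(\lambda)}(\theta)=0$. Suppose that $\theta$ is bijective. Then $\varphi^*\lambda=\lambda$, and every invariant element is the sum of a multiple of $\theta$ and a non-bijective one. So $S_\lambda$ is spanned by $c_{\sfT(\lambda)}(\theta)$. The restriction of this function to $T$ is a combination of characters $\mu\leq\lambda$. The coefficient of $\lambda$ is nonzero, because $\theta$ preserves the highest weight line. The claim follows by triangularity.

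Define $\tau$ by $\tau(1)=1$ and $\tau(S_\lambda)=0$ for $\lambda\neq0$. Write a tilting module as $M=M_0\oplus M_1$, where $M_0$ is trivial and $M_1$ has no trivial summand. For $\theta\in\End_k(M)^G$, the number $\tau(c_M(\theta))$ is the trace of the component $M_0\to M_0$ of $\theta$. This trace is a $G$-invariant linear form on all of $\End_k(M)$. Together with the first step, this proves the lemma.
\end{proof}

\sss
We can now complete the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Consider the submodules $C\subset\OO(G)$ attached in~\cite[Chap.~II.A]{jantzen} to the finite, saturated, $E$-stable sets of dominant weights which contain $0$. They are finite-dimensional, contain $1$, are stable under $(G\times G)\rtimes E$, and have good filtrations over $G\times G$. They are therefore good $K$-submodules of $\OO(G_\varphi)$, and $\OO(G_\varphi)$ is their filtered union.

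For such a $C$, choose a surjection $u:N^0\to C$ from a tilting $K$-module, with good kernel. We may add to $N^0$ a summand $k$ mapping onto $k\cdot1$; the kernel remains good. Extend $u$ to a finite left resolution $N^\bullet$ by tilting $K$-modules, using Lemma~\ref{lem:tilting}. By Lemma~\ref{lem:tau}, $\tau\circ u$ induces a morphism of $E$-modules $\Psi(N^0)\to k$. This morphism vanishes on the image of $\Psi(N^{-1})$, so it defines a morphism $\Psi(C)\to k$ in $\Db(\rep(E))$. As $\tau(1)=1$, it is a retraction of $k=\Psi(k)\to\Psi(C)$.

Hence $\sfh(k)\to\sfh(C)$ is injective for each $C$. Passing to the colimit, we find that $\sfh(\OO(G_\varphi))\neq0$. The proposition now follows from Lemma~\ref{lem:vanishing}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Frobenius and the identity}
\label{sec:applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The trace of Frobenius}

\sss
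In this subsection $k$ is an algebraic closure of $\mathbb{F}_q$. Let $H$ be the base change of an arbitrary affine group scheme of finite type over $\mathbb{F}_q$, with Frobenius endomorphism $\Frob$. For $h\in H(k)$ let $H^{\Frob_h}$ be the finite group of fixed points of $\Frob_h$ in $H(k)$.

\begin{Thm}
\label{thm:frobenius}
The functor $\iota_\Frob$ is an equivalence, and
\[
\Tr(\Rep(H),\Frob)\simeq\prod_h\Rep(H^{\Frob_h}),
\]
where $h$ runs over lifts of representatives of the $\Frob$-twisted conjugacy classes in $\pi_0(H)$. In particular, if $H$ is connected then $\Tr(\Rep(H),\Frob)\simeq\Rep(H^\Frob)$.
\end{Thm}

\begin{proof}
For $n$ large we have $\Frob^n(H)=H_{\mathrm{red}}$. By Lemma~\ref{lem:image} we may thus assume that $H$ is smooth. Some power of $\Frob$ acts on $\pi_1(H^\circ)$ as a positive power of $q$. Conjugation acts on this group through the finite group $\pi_0(H)$, so the same is true of each $\Frob_h$. Hence $\Frob_h$ fixes no element of order $p$ in any $\pi_1(H^\circ)_E$, and $\iota_\Frob$ is an equivalence by Theorem~\ref{thm:main}. By Lang's theorem, $H_\Frob/H$ is the disjoint union of the stacks $\BB H^{\Frob_h}$.
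\end{proof}

\begin{Rem}
Let $H$ be smooth and connected. By~\cite[\S 6.6]{adr}, the trace of $\Frob$ on the $\infty$-category of Harish-Chandra bimodules for $H$ is equivalent to $\Tr(\Rep(H),\Frob)$. So this trace too is always equivalent to $\Rep(H^\Frob)$.
\end{Rem}

\subsection{The trace of the identity, and smoothness}

\sss
\label{sss:smooth}
Let $K\subset H$ be a closed subgroup. By~\cite[Lemma~4.11]{adr}, the $\Rep(H)$-module $\Rep(K)$ is self-dual, and its coevaluation sends $k$ to $\OO_K$. This module is called \emph{smooth} if the coevaluation has a continuous right adjoint. As explained in the proof of~\cite[Corollary~4.13]{adr}, this amounts to $\OO_K\in\Coh^\fr(H/(K\times K))$.

\begin{Thm}
\label{thm:identity}
For an affine group scheme $H$ of finite type over $k$, the following conditions are equivalent.
\begin{enumerate}
\item
\label{it:id-trace}
The functor $\iota_\id:\Tr(\Rep(H),\id)\to\IndCoh(H/H)$ is an equivalence.
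\item
\label{it:id-ideal}
The group $H$ is smooth, and $k\in\sJ_a(H_E)$ for every elementary abelian $p$-subgroup $E\subset\pi_0(H)$ and every $a\in\sfA(H_E)$.
\item
\label{it:id-tensor}
For all homomorphisms $J\to H\leftarrow K$, the functor $\Rep(J)\otimes_{\Rep(H)}\Rep(K)\to\IndCoh(J\backslash H/K)$ is an equivalence.
\item
\label{it:id-smooth}
For every closed subgroup $K\subset H$, the $\Rep(H)$-module $\Rep(K)$ is smooth.
\end{enumerate}
They hold if $H$ is smooth and $\pi_1(H^\circ)_E$ has no $p$-torsion for each elementary abelian $p$-subgroup $E\subset\pi_0(H)$. If $H^\circ$ is reductive, they hold only in this case.
\end{Thm}

\begin{proof}
If~\eqref{it:id-trace} holds then $\delta_e$ is a perfect complex on $H$. So $H$ is regular at $e$, and hence smooth. We then apply Corollary~\ref{cor:criterion} with $h=e$ and $V=k$. Since $k$ is a direct summand of $\OO(H^\circ)$ for the conjugation action, we get~\eqref{it:id-ideal}. Conversely, \eqref{it:id-ideal} implies that each $\sJ_a(H_E)$ is all of $\Rep(H_E)$, and then~\eqref{it:id-trace} follows from the same corollary.

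If~\eqref{it:id-trace} holds then $H$ is $H$-resolvable. Lemma~\ref{lem:diagonal} for $L=J\times K$, combined with~\eqref{eqn:adr}, gives~\eqref{it:id-tensor}. By~\S\ref{sss:smooth}, \eqref{it:id-tensor} implies~\eqref{it:id-smooth}.

Assume~\eqref{it:id-smooth}. Taking $K$ trivial, we see as above that $H$ is smooth. Fix an elementary abelian $p$-subgroup $E\subset\pi_0(H)$ and a Borel subgroup $B\subset H^\circ$. Let $Q$ be the reduced normalizer of $B$ in $H_E$. By~\S\ref{sss:divisible}, the quotient of $Q$ by the unipotent radical of $B$ has the form $T\rtimes E$ with $T$ a torus. Let $K\subset Q$ be the preimage of $E$.

Restricting from $K\times K$ to the diagonal, we find that $\OO_K\in\Coh^\fr(H/K)$ for the conjugation action. Since $K^\circ$ is unipotent, $H$ is $K$-resolvable by Lemma~\ref{lem:examples} and Lemma~\ref{lem:permanence}\eqref{it:sub}. Next, $k$ is a direct summand of the $Q$-module $\OO(Q/K)=\OO(T)$, and $R\Gamma(H_E/Q,\OO)=k$. Applying Lemma~\ref{lem:permanence}\eqref{it:ind} twice, we see that $H$ is $H_E$-resolvable. As $E$ is arbitrary, $H$ is $H$-resolvable by~\S\ref{sss:carlson}. Then Lemma~\ref{lem:diagonal} gives~\eqref{it:id-trace}.

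The last two assertions are the case $\varphi=\id$ of Theorem~\ref{thm:main}.
\end{proof}

\sss
We end with three remarks on the hypotheses in this theorem.

\begin{Rem}
It matters that only elementary abelian subgroups occur. Let $p=2$ and $H=\Gm\rtimes\Z/4$, where a generator acts by inversion. The coinvariants of $\pi_1(H^\circ)$ under $\Z/4$ are $\Z/2$, but those under the subgroup of order $2$ are $\Z$. So $\iota_\id$ is an equivalence for $H$, although it is not one for the quotient $\mathrm{O}_2=\Gm\rtimes\Z/2$.
\end{Rem}

\begin{Rem}
\label{rmk:nonreductive}
Reductivity cannot be dropped from the converse in Theorems~\ref{thm:main} and~\ref{thm:identity}. In fact, every connected reductive group $G$ has an extension $H$ by a vector group for which $\iota_\id$ is an equivalence.

To construct it, choose a nonzero $W_a\in\rep_a(G)$ for each $a\in\sfA(G)$. Let $N_a$ be the kernel of $\tr:\End_k(W_a)\to k$, and let $\xi_a:k\to N_a[1]$ be the connecting morphism. The cone of $\xi_a^{\otimes2}:k\to N_a^{\otimes2}[2]$ lies in $\sJ_a(G)$. Let $H$ be the extension of $G$ by $\bigoplus_aN_a^{\otimes2}$ defined by a $2$-cocycle representing $(\xi_a^{\otimes2})_a$. Each $\xi_a^{\otimes2}$ becomes zero over $H$, so that $k[1]$ is a direct summand of its cone there. Thus $k\in\sJ_a(H)$ for all $a\in\sfA(G)=\sfA(H)$, which is condition~\eqref{it:id-ideal}.
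\end{Rem}

\begin{Rem}
\label{rmk:borel}
Let $G$ be connected reductive, with Borel subgroup $B$. Then $\Rep(B)$ is smooth over $\Rep(G)$ if and only if $\pi_1(G)$ has no $p$-torsion. One direction is contained in Theorem~\ref{thm:identity}. For the other one, note that $B$ is $B$-resolvable by Lemma~\ref{lem:examples} and Lemma~\ref{lem:permanence}\eqref{it:ext}. If $\Rep(B)$ is smooth, then $G$ is $G$-resolvable by parts~\eqref{it:sub} and~\eqref{it:ind} of Lemma~\ref{lem:permanence}. So $\iota_\id$ is an equivalence, and Theorem~\ref{thm:main} applies.

Consequently, the generation and smoothness statements for parabolic subgroups in~\cite[Remarks~4.10(2) and~4.14]{adr} fail for $\mathrm{PGL}_p$. (The exceptional objects used there are equivariant for the simply connected cover.) Over our field $k$, these statements do hold when $\pi_1(G)$ has no $p$-torsion, and then for all closed subgroups. They have not been used in this paper.
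\end{Rem}

\begin{thebibliography}{SvdK}

\bibitem[ADR]{adr}
P.~N.~Achar, G.~Dhillon, S.~Riche, \emph{Categorical representations of algebraic groups in positive characteristic}, preprint arXiv:2609.25148.

\bibitem[AS]{as}
A.~Ananyevskiy, A.~Samokhin, \emph{Semiorthogonal decompositions for families of twisted flag varieties}, preprint arXiv:2609.05203.

\bibitem[BFN]{bfn}
D.~Ben-Zvi, J.~Francis, D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem[BL]{bl}
O.~Brunat, F.~L\"ubeck, \emph{On defining characteristic representations of finite reductive groups}, J. Algebra \textbf{395} (2013), 121--141.

\bibitem[Ca]{carlson}
J.~F.~Carlson, \emph{Cohomology and induction from elementary abelian $p$-subgroups}, Q. J. Math. \textbf{51} (2000), 169--181.

\bibitem[CT]{ct}
J.-L.~Colliot-Th\'el\`ene, \emph{R\'esolutions flasques des groupes lin\'eaires connexes}, J. Reine Angew. Math. \textbf{618} (2008), 77--133.

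\bibitem[EO]{eo}
P.~Etingof, V.~Ostrik, \emph{On semisimplification of tensor categories}, arXiv:1801.04409.

\bibitem[FS]{fs}
L.~Fargues, P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Ja]{jantzen}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Mathematical Surveys and Monographs 107, Amer. Math. Soc., 2003.

\bibitem[MT]{mt}
G.~Malle, D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge Studies in Advanced Mathematics 133, Cambridge University Press, 2011.

\bibitem[Mc]{mcninch}
G.~J.~McNinch, \emph{Linearity for actions on vector groups}, J. Algebra \textbf{397} (2014), 666--688.

\bibitem[SvdK]{svdk}
A.~Samokhin, W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb{Z}$}, arXiv:2407.13653.

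\end{thebibliography}

\end{document}
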